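\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Slab}{\mathbb{S}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof that Bernoulli percolation has no exceptional words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nolin, Tassion and Teixeira proved that for site percolation on $\ZZ^d$, $d\ge3$, with $p_c<p<1-p_c$, almost surely all infinite binary words can be read along self-avoiding paths, even inside a thick slab. They also gave a surface-order bound on the probability that some word cannot be read from a given box. We give a short proof of these results. It rests on an elementary inequality, which bounds the probability of missing a word by the volume tail of finite clusters in ordinary percolation.

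We also show that with positive probability all words can be read from the neighbors of the origin, which answers a question raised in their paper.
\end{abstract}

\section{Introduction}

\subsection*{Percolation of words}

Give each vertex $x$ of $\ZZ^d$ an independent color $\omega_x$, equal to $1$ with probability $p$ and to $0$ otherwise, and let $\PP_p$ be the law of $\omega$. A \emph{word} is an element $\xi=(\xi_0,\xi_1,\ldots)$ of $\Xi:=\{0,1\}^{\NN}$, where $\NN=\{0,1,\ldots\}$. It is \emph{seen from} a vertex $x_0$ if some infinite self-avoiding path $x_0,x_1,\ldots$ satisfies $\omega_{x_i}=\xi_i$ for every $i$. We write $S_I$ for the set of words seen from at least one vertex of $I\subseteq\ZZ^d$, and $S_\infty$ for $S_{\ZZ^d}$.

These notions go back to Benjamini and Kesten \cite{BK}. Seeing the two constant words amounts to having infinite clusters of both colors, so the natural range of parameters is $p_c<p<1-p_c$, where $p_c=p_c^{\mathrm{site}}(\ZZ^d)$. For $d\ge3$ this range contains $\frac12$, by \cite{CR}. Throughout the range, a coupling due to Wierman \cite{W} shows that any fixed word is almost surely seen. As $\Xi$ is uncountable, this leaves room for random \emph{exceptional} words that are seen nowhere. Open Problem~2 of \cite{BK} asks whether they exist.

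\subsection*{Main result: a short proof}

The problem was solved by Nolin, Tassion and Teixeira.

\begin{theorem}[\cite{NTT}]\label{thm:intro}
On $\ZZ^3$, we have $\PP_{1/2}(S_\infty=\Xi)=1$.
\end{theorem}

Their full theorem covers every $d\ge3$ and every $p\in(p_c,1-p_c)$, holds in slabs, and is quantitative. We reprove all of it, as Theorem~\ref{thm:main} below.

Here is the idea. Given a word $\xi$, explore the lattice breadth first from a finite set, keeping at step $n$ the new vertices that carry the letter $\xi_n$. After a suitable thinning, the successive layers have the same law for all words. Stop at the first $n$ for which the $n$th layer has at most $n$ vertices. At that time at least $n^2/2$ vertices have been kept, and with probability $e^{-O(n)}$ the next layer is empty. Stopping at time $n$ is therefore at most $e^{O(n)}$ times as likely as finding a \emph{finite} cluster with at least $n^2/2$ vertices. By a theorem of Kesten and Zhang \cite{KZ}, a given vertex lies in such a cluster with probability at most $\exp(-cn^{2(d-1)/d})$. When $d\ge3$, this beats both the factor $e^{O(n)}$ and the number $2^{n+1}$ of prefixes $(\xi_0,\ldots,\xi_n)$.

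In a slab the last probability is only exponentially small in $n$. However, the rate can be made as large as we wish by thickening the slab, and this is enough. We prove the required estimate by a Peierls argument that does not involve words.

\subsection*{Previous results}

Benjamini and Kesten \cite{BK} showed that at $p=\frac12$ all words are seen when $d\ge10$, and that they are all seen from the neighbors of one vertex when $d\ge40$. Kesten, Sidoravicius and Zhang treated the close-packed square lattice \cite{KSZ2}, and proved that almost every word is seen on the critical triangular lattice \cite{KSZ1}. Hil\'ario, de Lima, Nolin and Sidoravicius \cite{HLNS} obtained, for $d\ge3$, all words whose runs are long enough. Long-range models have been studied more recently, for instance in \cite{GLS,CG}.

The closest work is \cite{NTT}. Its proof is a dynamic renormalization, in which seeds that record a position in the word are passed from box to box, across dyadic scales. The process is compared with oriented percolation in a slab, for which a separate large deviation estimate is derived from planar stochastic domination results and a folding construction. None of these steps is needed here. We do keep three ideas from \cite{NTT}: Wierman's coupling started from a set of vertices, a union bound over prefixes that is paid for by the thickness of the slab, and the stacking of slabs to reach surface order. Our two inputs on supercritical percolation, from \cite{GM} and \cite{Pi}, are used there as well.

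Two further ideas are borrowed. Closing a small open boundary in order to create a large finite cluster is a standard device in the study of anchored isoperimetry \cite{CP,Pe,H}. The Peierls argument of Section~\ref{sec:slab} is a coarse-graining in the style of \cite{KZ,Pi}, in which we keep track of the thickness. To our knowledge, the new ingredients are the inequality of Proposition~\ref{prop:words} and the construction of Section~\ref{sec:origin}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. In Section~\ref{sec:main} we state the full theorem and derive its main assertions from two propositions, which are proved in Sections~\ref{sec:words} and~\ref{sec:slab}. Section~\ref{sec:origin} deals with the neighbors of the origin. It is needed for the quantitative bound only when the box is small. Section~\ref{sec:open} contains two questions.

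\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $d\ge3$ and $e_1,\ldots,e_d$ is the standard basis. Distances and diameters refer to the norm $\|\cdot\|_\infty$, and $B_m(0):=[-m,m]^d\cap\ZZ^d$. Paths and connectedness refer to nearest-neighbor adjacency. A set is \emph{$*$-connected} if it is connected when all pairs of vertices at distance $1$ are declared adjacent.

Vertices of color $1$ are called \emph{open}. An \emph{open cluster of} $\Lambda\subseteq\ZZ^d$ is a connected component of the set of open vertices of $\Lambda$. For $I\subseteq\Lambda$, let $\calC^\Lambda(I)$ be the union of the open clusters of $\Lambda$ that meet $I$. Let $S^\Lambda_I$ be the set of words seen from a vertex of $I$ along a path contained in $\Lambda$. We will work with the slabs and the starting sets
\[
\Slab_l:=\ZZ^2\times\{0,\ldots,l-1\}^{d-2},
\qquad
I_N:=\{0,2e_1,4e_1,\ldots,2(N-1)e_1\}.
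\]
The spacing $2$ in $I_N$ is chosen to suit Section~\ref{sec:origin}.

\subsection{Measurability}\label{sec:meas}

Let $I$ be finite. By K\"onig's lemma, $\xi\in S_I^\Lambda$ if and only if every prefix of $\xi$ can be read along a self-avoiding path in $\Lambda$ that starts in $I$. Hence $\{S_I^\Lambda=\Xi\}$ is a countable intersection of cylinder events. Each of our almost sure statements holds on a countable union of such events that has probability one.

\subsection{Three classical results}

The first two results concern site percolation on $\ZZ^d$ with a parameter $q>p_c$.

\begin{itemize}
\item[(A)] \emph{With positive probability, the origin belongs to an infinite open cluster of the orthant $\NN^d$.} This is the theorem of Grimmett and Marstrand \cite[Theorem~A]{GM}, applied to the set $\NN^d$.

\item[(B)] \emph{For every $\alpha>0$, the probability that the cube $\{0,\ldots,n-1\}^d$ has two distinct open clusters of diameter at least $\alpha n$ tends to $0$ as $n\to\infty$.} This is a weak form of \cite[Theorem~3.1]{Pi}; see \cite{PP} for the site model.
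\end{itemize}

The third result is deterministic.

\begin{itemize}
\item[(C)] \emph{Let $A$ be a finite connected subset of a slab $\Slab_h$, and let $O$ be the infinite component of $\Slab_h\setminus A$. Then the set of vertices of $O$ that have a neighbor in $A$ is $*$-connected.} This is a case of \cite[Lemma~2]{T}, which applies because the unit squares generate the cycle space of $\Slab_h$.
\end{itemize}

\section{Main result}\label{sec:main}

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $p\in(p_c,1-p_c)$.
\begin{enumerate}
\item There is $l=l(d,p)$ such that, $\PP_p$-almost surely, all words are seen in $\ZZ^2\times[0,l]^{d-2}$. In particular, $\PP_p(S_\infty=\Xi)=1$.
\item There is $c=c(d,p)>0$ such that, for all $m\ge1$,
\[
\PP_p\big(S_{B_m(0)}=\Xi\big)\ge1-e^{-cm^{d-1}}.
\]
\item With positive probability, every word is seen from a neighbor of the origin, along a path that avoids the origin.
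\end{enumerate}
\end{theorem}

Parts 1 and 2 form Theorem~3.1 of \cite{NTT}. By ergodicity, part 3 implies that almost surely all words are seen from the neighbors of some vertex. Whether this holds for $d=3$ and $p=\frac12$ is asked in \cite[Section~7]{NTT}.

\subsection{Proof of Theorem~\ref{thm:main}}

The first proposition reduces the problem to ordinary percolation.

\begin{proposition}\label{prop:words}
Let $p\in(0,1)$ and $q:=\min(p,1-p)$. For every $\Lambda\subseteq\ZZ^d$ and every finite $I\subseteq\Lambda$,
\[
\PP_p\big(S_I^\Lambda\ne\Xi\big)\le\sum_{n\ge0}2^{n+1}\,4^{dn}\;\PP_q\big(n^2/2\le|\calC^\Lambda(I)|<\infty\big).
\]
\end{proposition}

The second one bounds the right-hand side in a thick slab.

\begin{proposition}\label{prop:slab}
Let $d\ge3$ and $q>p_c$. There are integers $k,l,r_0\ge1$ such that, for all integers $r\ge r_0$ and $n\ge0$,
\[
\PP_q\big(n^2/2\le|\calC^{\Slab_l}(I_{rk})|<\infty\big)\le e^{-r-2dn}.
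\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $q=\min(p,1-p)>p_c$, we can combine the two propositions. For $d\ge3$ we have $2\cdot4^de^{-2d}<\frac12$, so for all $r\ge r_0$,
\begin{equation}\label{eq:key}
\PP_p\big(S^{\Slab_l}_{I_{rk}}\ne\Xi\big)\le2e^{-r}\sum_{n\ge0}\big(2\cdot4^de^{-2d}\big)^n\le4e^{-r}.
\end{equation}
Letting $r\to\infty$ gives part 1. Part 3 is deduced from \eqref{eq:key} in Section~\ref{sec:origin}.

For part 2, let $r:=\lfloor m/(2k)\rfloor$, and suppose first that $m$ is so large that $r\ge r_0$ and $4e^{-r}\le e^{-m/(4k)}$. Translate the pair $(\Slab_l,I_{rk})$ by the vectors $(0,0,lw)$ with $w\in\{0,\ldots,\lfloor m/l\rfloor\}^{d-2}$. This gives at least $(m/l)^{d-2}$ disjoint slabs, whose starting sets all lie in $B_m(0)$. By \eqref{eq:key} and independence,
\[
\PP_p\big(S_{B_m(0)}\ne\Xi\big)\le\exp\Big(-\frac{m}{4k}\Big(\frac ml\Big)^{d-2}\Big).
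\]
For each of the finitely many remaining values of $m\ge1$, the left-hand side is smaller than $1$ by part 3. Part 2 follows by taking $c$ small enough.
\end{proof}

\section{Proof of Proposition~\ref{prop:words}}\label{sec:words}

Let $(U_x)_{x\in\Lambda}$ be independent and uniform on $[0,1]$, with joint law $\PP$. Set $\omega_x=1$ if $U_x\le p$, and $\omega_x=0$ otherwise. Say that $x$ \emph{accepts the letter $1$} if $U_x\le q$, and that it \emph{accepts the letter $0$} if $U_x>1-q$. Each letter is accepted with probability exactly $q$. Since $q\le p\le1-q$, a vertex that accepts a letter has that letter as its color.

For a word $\xi$, define the tested sets $T_n$ and the layers $L_n$ by $T_0:=I$ and
\begin{align*}
L_n&:=\{x\in T_n : x\text{ accepts }\xi_n\},\\
T_{n+1}&:=\{x\in\Lambda\setminus(T_0\cup\dots\cup T_n) : x\text{ has a neighbor in }L_n\}.
\end{align*}
Given $L_0,\ldots,L_{n-1}$, the set $T_n$ is determined and none of its vertices has been tested before. So $L_n$ is obtained by keeping each vertex of $T_n$ independently with probability $q$. It follows that \emph{the law of $(L_n)_{n\ge0}$ does not depend on $\xi$}. This is Wierman's coupling, run breadth first. For the word $\mathbf 1=(1,1,\ldots)$, the union of the layers is the set $\calC^\Lambda(I)$ of the percolation configuration $\{x:U_x\le q\}$.

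Now set
\[
\tau(\xi):=\inf\{n\ge0:|L_n|\le n\}.
\]
Every vertex of $L_n$ is the end of a path $x_0,\ldots,x_n$ with $x_i\in L_i$ for all $i$. This path reads $\xi_0,\ldots,\xi_n$, and it is self-avoiding because the layers are disjoint. If $\tau(\xi)=\infty$ then no layer is empty, so $\xi\in S_I^\Lambda$ by Section~\ref{sec:meas}. The event $\{\tau(\xi)=n\}$ depends on $\xi$ only through $\xi_0,\ldots,\xi_n$, and its probability is the same for all $\xi$. Therefore
\begin{equation}\label{eq:union}
\PP_p\big(S_I^\Lambda\ne\Xi\big)\le\PP\big(\tau(\xi)<\infty\text{ for some }\xi\big)\le\sum_{n\ge0}2^{n+1}\,\PP\big(\tau(\mathbf 1)=n\big).
\end{equation}

Take $\xi=\mathbf 1$. The event $\{\tau(\mathbf 1)=n\}$ is determined by $L_0,\ldots,L_n$, and on this event
\[
|L_0|+\dots+|L_{n-1}|\ge1+\dots+n\ge n^2/2
\qquad\text{and}\qquad
|T_{n+1}|\le2d\,|L_n|\le2dn.
\]
Conditionally on $L_0,\ldots,L_n$, the layer $L_{n+1}$ is then empty with probability at least $(1-q)^{2dn}\ge4^{-dn}$. If it is empty, so are all later layers, and the union of the layers is a finite set with at least $n^2/2$ vertices. Hence
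\[
4^{-dn}\,\PP\big(\tau(\mathbf 1)=n\big)\le\PP_q\big(n^2/2\le|\calC^\Lambda(I)|<\infty\big).
\]
Inserting this into \eqref{eq:union} proves the proposition. \qed

\section{Proof of Proposition~\ref{prop:slab}}\label{sec:slab}

In this section we work under $\PP_q$. We cut the slab into cells and show that a finite cluster is surrounded by a large $*$-connected set of bad cells. The size of the cells is chosen first, and the thickness of the slab afterwards.

\subsection{Good cells}

Let $k\ge1$ and $h\ge5$ be integers, and put $l:=2kh$ and $\MM:=\Slab_h$. The slab $\Slab_l$ is partitioned into the \emph{cells}
\[
Q_u:=2ku+\{0,\ldots,2k-1\}^d,\qquad u\in\MM.
\]
The cell $Q_u$ contains the set $J_u:=2ku+I_k$. For each $u\in\MM$, fix a cube $\widehat Q_u\subseteq\Slab_l$ made of $5^d$ cells, which contains all the cells $Q_v$ with $v\in\MM$ and $\|v-u\|_\infty\le2$. (Center it at $Q_u$, and shift it inwards if it sticks out of the slab.)

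Call $u$ \emph{good} if $\widehat Q_u$ has exactly one open cluster of diameter at least $k$, and this cluster meets $J_v$ for every cell $Q_v\subseteq\widehat Q_u$. Otherwise call $u$ \emph{bad}. The probability $\ve_k$ that $u$ is bad depends neither on $u$ nor on $h$.

\begin{lemma}\label{lem:good}
We have $\ve_k\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By (A) and the ergodicity of the translation by $2e_1$, there is almost surely some $j\ge0$ such that an infinite open self-avoiding path starts at $2je_1$ and stays in $2je_1+\NN^d$. With probability tending to $1$ as $k\to\infty$, we can take $2j<k$. Stop the path when one of its coordinates first equals $2k-1$. This gives an open path in $Q_0$ that starts in $J_0$ and has diameter at least $k$. By a union bound, with probability tending to $1$ each of the $5^d$ cells of $\widehat Q_u$ contains such a path. It remains to apply (B) to $\widehat Q_u$, with $\alpha=\frac1{10}$.
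\end{proof}

We now fix the constants. Choose $k$ so that $2\cdot9^d\,\ve_k^{1/9^d}\le e^{-3}$, and then set
\[
h:=16d^2(2k)^d,\qquad H:=h^{d-2},\qquad r_0:=H^2.
\]
Note that $H\ge h$, because $d\ge3$.

\subsection{The contour of a finite cluster}

Let $r\ge r_0$, write $\calC:=\calC^{\Slab_l}(I_{rk})$, and suppose that $\calC$ is finite. The set $I_{rk}$ is the union of the sets $J_u$ over $u\in R:=\{0,e_1,\ldots,(r-1)e_1\}$. Therefore
\[
A:=R\cup\{u\in\MM:Q_u\cap\calC\ne\emptyset\}
\]
is finite and connected. Let $O$ be the infinite component of $\MM\setminus A$; its complement in $\MM$ is finite. Let $\Gamma$ be the set of vertices of $O$ that have a neighbor in $A$, and let $s:=|\Gamma|$. By (C), the set $\Gamma$ is $*$-connected.

\begin{lemma}\label{lem:contour}
The following hold.
\begin{itemize}
\item[(i)] Every vertex of $\Gamma$ is bad.
\item[(ii)] $\Gamma$ contains a vertex $ie_1$ with $r\le i<s$.
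\item[(iii)] $|A|\le2s^2/H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v\in\Gamma$, and let $u\in A$ be a neighbor of $v$. Suppose that $v$ is good, and let $K$ be the open cluster of $\widehat Q_v$ with diameter at least $k$. It meets $Q_v$, which is disjoint from $\calC$, so $K\cap\calC=\emptyset$. Thus $\widehat Q_v$ contains no cell $Q_w$ with $w\in R$, since otherwise $K$ would meet $J_w\subseteq I_{rk}$. In particular $u\notin R$, so $Q_u$ contains a vertex $x\in\calC$. An open path in $\Slab_l$ from $x$ to $I_{rk}$ has to leave $\widehat Q_v$, and $\widehat Q_v$ contains all vertices of $\Slab_l$ within distance $2k$ of $x$. Hence $x\in K$, a contradiction.

For (ii) and (iii), we use that a connected subset of $\MM$ meeting both $O$ and $\MM\setminus O$ must meet $\Gamma$.

(ii) The first coordinate axis contains $R$, so it meets $\Gamma$ at a vertex $ie_1$ with $i\ge r$ and at a vertex $i'e_1$ with $i'<0$. As $\Gamma$ is $*$-connected, $s>i-i'>i$.

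(iii) Partition $\MM$ into the \emph{columns} $\{(a,b)\}\times\{0,\ldots,h-1\}^{d-2}$, each of which is connected and has $H$ vertices. At most $s$ columns meet $\Gamma$. Any other column that meets $A$ is disjoint from $O$; call such a column \emph{full}. If the column over $(a,b)$ is full, then each of the $H$ lines parallel to $e_2$ that cross it meets $\Gamma$. So $\Gamma$ has at least $H$ vertices with first coordinate $a$. The full columns thus involve at most $s/H$ values of $a$, and likewise at most $s/H$ values of $b$. This gives
\[
|A|\le H\Big(s+\frac{s^2}{H^2}\Big)\le\frac{2s^2}{H},
\]
where the last step uses $s\ge r\ge H^2$.
\end{proof}

\subsection{The Peierls estimate}

Suppose that $n^2/2\le|\calC|<\infty$. By (iii) and the choice of $h$,
\[
\frac{n^2}2\le(2k)^d|A|\le\frac{2(2k)^ds^2}{H}\le\frac{s^2}{8d^2},
\]
so $s\ge2dn$. Together with (ii), this gives $s\ge t:=\max(r,2dn)$.

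Now fix a value of $s$. There are at most $9^{ds}$ $*$-connected sets of size $s$ containing a given vertex, since each is the trace of a walk of $2(s-1)$ steps around a spanning tree. By (ii), there are at most $s\,9^{ds}$ possibilities for $\Gamma$. Any set of $s$ vertices of $\MM$ contains at least $s/9^d$ vertices that are congruent modulo $9$ in every coordinate. Their cubes $\widehat Q_u$ are disjoint, because $\widehat Q_u$ consists of cells $Q_v$ with $\|v-u\|_\infty\le4$. These vertices are therefore bad independently of each other. By (i) and the choice of $k$,
\[
\PP_q\big(n^2/2\le|\calC|<\infty\big)\le\sum_{s\ge t}s\,9^{ds}\,\ve_k^{s/9^d}\le\sum_{s\ge t}e^{-3s}\le e^{-2t}\le e^{-r-2dn}.
\]
This proves Proposition~\ref{prop:slab}. \qed

\section{Reading all words from the neighbors of the origin}\label{sec:origin}

We prove part 3 of Theorem~\ref{thm:main}, using only \eqref{eq:key}. We prescribe a striped coloring near the origin that leads every word to all the vertices of some copy of $I_N$ at the same time. Only $2(N+1)$ copies are needed, so \eqref{eq:key} can be applied to all of them at once.

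Fix $r\ge r_0$ so large that $N:=rk$ satisfies $8(N+1)e^{-r}<1$. Identify $\ZZ^3$ with $\ZZ^3\times\{0\}^{d-3}$, and let
\[
D:=\big\{x\in\ZZ^3 : \|x\|_1\le2N,\text{ and either }x_3=1,\text{ or }x_3=0\text{ and }x_1,x_2\ge0\big\}.
\]
Let $E$ be the event that
\[
\omega_x\equiv x_2 \pmod 2\ \text{ for all }x\in D,
\qquad
\omega_x\equiv x_1+x_3 \pmod 2\ \text{ for all }x\in-D.
\]
The finite sets $D$ and $-D$ share only the origin, where both rules give the color $0$. So $\PP_p(E)>0$.

For $N\le b\le2N$, put $z_b:=(1-b,\,2N-b,\,2)$. Let $F$ be the event that, for every such $b$ and both choices of sign, all words are seen from $\pm(z_b+I_N)$ inside the slab $\pm(z_b+\Slab_l)$. By \eqref{eq:key} and the symmetries of the lattice, $\PP_p(F)\ge1-2(N+1)\cdot4e^{-r}>0$. These slabs lie in $\{|x_3|\ge2\}$, so $F$ is independent of $E$, and $\PP_p(E\cap F)>0$.

Assume that $E\cap F$ occurs, and let $\xi$ be any word. Set $\xi_{-1}:=0$. Call an index $i\in\{0,\ldots,2N-1\}$ a \emph{repeat} if $\xi_i=\xi_{i-1}$, and a \emph{change} otherwise.

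Suppose first that the number $b$ of repeats is at least $N$. For $0\le j<N$, let $\gamma_j$ be the path from the origin that makes one step for each index $i=0,\ldots,2N-1$, as follows:
\begin{itemize}
\item at every change, it steps by $e_2$;
\item at the first $j$ repeats it steps by $e_1$, at the next repeat by $e_3$, and at the remaining $b-1-j$ repeats by $-e_1$.
\end{itemize}
This path stays in $D$. It is self-avoiding, because it passes only once from the plane $x_3=0$ to the plane $x_3=1$, and each coordinate is monotone within each plane. Its color switches exactly at the changes, so its vertices after the origin read $\xi_0,\ldots,\xi_{2N-1}$. It ends at
\[
(2j+1-b,\,2N-b,\,1)=z_b+2je_1-e_3.
\]
Since $F$ occurs, there is some $j<N$ such that the word $(\xi_{2N},\xi_{2N+1},\ldots)$ is seen from $z_b+2je_1$ along a path in $\{x_3\ge2\}$. Appending that path to $\gamma_j$ and deleting the origin, we see $\xi$ from a neighbor of the origin.

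Otherwise the number of changes is at least $N$, and we call this number $b$. Define $\gamma_j$ as above, with the roles of repeats and changes exchanged. The reflected path $-\gamma_j$ stays in $-D$, where the steps $\pm e_1$ and $-e_3$ switch the color and the step $-e_2$ preserves it. So its vertices after the origin read $\xi_0,\ldots,\xi_{2N-1}$, and we conclude in the same way with the slab $-(z_b+\Slab_l)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Open problems}\label{sec:open}

Our slab has to be thick enough for the cost of a finite cluster to exceed the entropy of the words. We do not know whether this is a real constraint.

\begin{problem}
Are all words almost surely seen in $\Slab_l$ as soon as $\min(p,1-p)>p_c^{\mathrm{site}}(\Slab_l)$?
\end{problem}

The proof of Proposition~\ref{prop:words} works on any graph with degrees at most $\Delta$, with $2^{\Delta n}$ in place of $4^{dn}$. For supercritical bond percolation on any infinite transitive graph, Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} showed that the volume tail of finite clusters decays exponentially in the isoperimetric function. This suggests a route to the following question.

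\begin{problem}
Let $G$ be a transitive graph whose volume growth is faster than quadratic, and suppose that $\min(p,1-p)>p_c^{\mathrm{site}}(G)$. Are all words almost surely seen on $G$?
\end{problem}

\end{document}
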